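\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}
\allowdisplaybreaks

\begin{document}
\title{On the structure of graphs with forbidden subgraphs\\ and linear minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gishboliner, Hurley and Wigderson proved that a graph with odd girth at least $2k+3$ and linear minimum degree is homomorphic to a graph of bounded order with odd girth at least $2k-1$. Bourneuf, Steiner, Thomass\'e and Wigderson showed that no smaller monotone class of targets suffices.

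We determine the optimal class of targets for every finite family $\cF$ of non-bipartite forbidden subgraphs. From $\cF$ we construct an explicit finite family $\partial\cF$. After the deletion of a subgraph of bounded degeneracy, every $\cF$-free graph with linear minimum degree has a bounded homomorphic image to which no member of $\partial\cF$ is homomorphic, and every target with this property is needed. If $\cF$ is closed under homomorphic images, then no deletion is required, and we obtain a complete characterization of the vanishing asymmetric homomorphism thresholds of $\cF$. We also prove that every non-bipartite graph has positive homomorphism threshold, which extends a theorem of Sankar on odd cycles.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A {\it template} is a nonempty finite graph in which loops are permitted. A {\it homomorphism} between graphs or templates is a map of the vertex sets which preserves adjacency, and $G\to T$ means that $G$ has a homomorphism to $T$. Given a family $\cF$, a graph is {\it $\cF$-free} if it has no member of $\cF$ as a subgraph. A template $T$ is {\it $\cF$-hom-free} if $H\to T$ holds for no $H\in\cF$. We call $\cF$ {\it closed} if every $\cF$-free graph is $\cF$-hom-free. Examples of closed families are $\{K_t\}$, the family $\cC_{2k-1}:=\{C_3,C_5,\ldots,C_{2k-1}\}$, and the family of all homomorphic images of a fixed graph.

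Let $G$ be an $n$-vertex graph with odd girth at least $2k+1$. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} showed that $G\to K_2$ when $\delta(G)>\frac{2n}{2k+1}$. Messuti and Schacht~\cite{MS} obtained $G\to C_{2k+1}$ when $\delta(G)>\frac{3n}{4k}$, and Lu and Wang~\cite{LW} obtained a homomorphism to the M\"obius ladder $M_{4k}$ when $\delta(G)>\frac{4n}{6k-1}$. We ask what remains of such statements when the minimum degree is an arbitrarily small fraction of $n$ and the forbidden family is arbitrary.

For two families $\cF$ and $\cF'$, the {\it homomorphism threshold} $\dhom(\cF;\cF')$ is the infimum of all $\alpha>0$ with the following property: there is an integer $M$ such that every $n$-vertex $\cF$-free graph $G$ with $\delta(G)\ge\alpha n$ is homomorphic to an $\cF'$-free graph on at most $M$ vertices. We put $\dhom(\cF):=\dhom(\cF;\cF)$. The {\it chromatic threshold}, which goes back to Erd\H{o}s and Simonovits~\cite{ES}, is $\delta_\chi(\cF):=\dhom(\cF;\emptyset)$. A recent survey of these parameters is~\cite{HL}.

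Thomassen~\cite{Th} proved that $\delta_\chi(C_\ell)=0$ for odd $\ell\ge5$. A graph $H$ is {\it near-acyclic} if it has an independent set $W$ such that $H-W$ is a forest and every odd cycle contains at least two vertices of $W$. Confirming a conjecture of \L uczak and Thomass\'e~\cite{LT}, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} showed that a non-bipartite graph has chromatic threshold zero if and only if it is near-acyclic.

Much less is known once the target is restricted. The equality $\dhom(\cC_{2k-1})=\frac1{2k-1}$ is due to \L uczak~\cite{Lu} for $k=2$, to Letzter and Snyder~\cite{LS} for $k=3$, and to Ebsen and Schacht~\cite{EbS} in general. Sankar~\cite{Sa} used topological methods to prove that $\dhom(C_\ell)>0$ for odd $\ell\ge 5$, and Wang, Wang and Xu~\cite{WWX} improved the bounds on this threshold. The results closest to ours are those of Gishboliner, Hurley and Wigderson and of Bourneuf, Steiner, Thomass\'e and Wigderson. Together they identify the optimal targets for graphs of given odd girth.

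\begin{thm}[\cite{GHW,BSTW}]\label{known}
For every $k\ge2$ we have $\dhom(\cC_{2k+1};\cC_{2k-3})=0$, where $\cC_1=\emptyset$. On the other hand, $\dhom(\cC_{2k+1};\cC_{2k-3}\cup\{H\})>0$ for every graph $H$ with odd girth at least $2k-1$.
\end{thm}

We identify the optimal targets for every finite family $\cF$. If $\cF$ has a bipartite member, then $\cF$-free graphs with linear minimum degree have bounded order, so we exclude this case.

Let $H$ be a non-bipartite graph, and let $W$ be an independent set such that $H-W$ is a forest. A {\it folding} of $(H,W)$ is a surjective homomorphism $\pi$ from $H-W$ to a forest $F$ such that
\begin{itemize}
\item[(F1)] different components of $H-W$ are mapped to different components of $F$;
\item[(F2)] if two neighbors of a vertex $w\in W$ lie in the same component of $H-W$, then they have the same image under $\pi$.
\end{itemize}
Starting from $F$, identify the vertices of $\pi(N_H(w))$ with each other, successively for every $w\in W$. Parallel edges are merged and loops are kept. We call the resulting template a {\it derivative} of $H$. Let $\partial\cF$ be the set of all derivatives of members of $\cF$, over all choices of $W$ and $\pi$. If $\cF$ is finite, then so is $\partial\cF$.

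For example, a triangle has no derivative, a single loop is a derivative of $C_5$, and $C_{\ell-4}$ is a derivative of $C_\ell$ for odd $\ell\ge7$. The graph obtained from $K_t$ by subdividing every edge twice has $K_t$ as a derivative. Our main result is the following.

\begin{thm}\label{main}
Let $\cF$ be a nonempty finite family of non-bipartite graphs.
\begin{itemize}
\item[(i)] For every $\alpha>0$ there is an integer $M$ with the following property. Every $n$-vertex $\cF$-free graph $G$ with $\delta(G)\ge\alpha n$ has an $M$-degenerate subgraph $D$ such that $G-E(D)$ is homomorphic to a $\partial\cF$-hom-free template on at most $M$ vertices. If $\cF$ is closed, then $D$ can be taken to have no edges.
\item[(ii)] For every $\partial\cF$-hom-free template $T$ there is $\alpha>0$ such that, for every $M$, some $\cF$-free graph $G$ with $\delta(G)\ge\alpha|V(G)|$ has the following property. If $D$ is an $M$-degenerate subgraph of $G$ and $J$ is a template on at most $M$ vertices with $G-E(D)\to J$, then $T\to J$.
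\end{itemize}
\end{thm}

The subgraph $D$ cannot be omitted for general families; see Section~6. For closed families, Theorem~\ref{main} decides exactly when the homomorphism threshold vanishes.

\begin{thm}\label{zero}
Let $\cF$ be a nonempty finite closed family of non-bipartite graphs, and let $\cF'$ be any family of graphs. Then $\dhom(\cF;\cF')=0$ if and only if every $\partial\cF$-hom-free template is homomorphic to an $\cF'$-free graph. In particular, if $\cF'$ is nonempty and closed, then $\dhom(\cF;\cF')=0$ if and only if for every $H'\in\cF'$ there is $K\in\partial\cF$ with $K\to H'$.
\end{thm}

When $\cF'$ is finite, the last condition can be checked by a finite computation. For $\cF'=\cF$ no closure assumption is needed.

\begin{thm}\label{positive}
A nonempty finite family $\cF$ satisfies $\dhom(\cF)=0$ if and only if it has a bipartite member. Moreover, suppose that $\cF$ has no bipartite member, and let $H$ be a member with the largest odd girth. If $H$ has $h$ vertices and odd girth $g$, then $\dhom(\cF)\ge\frac13h^{-10g}$.
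\end{thm}

Thus the chromatic and homomorphism thresholds differ for every non-bipartite near-acyclic graph. To our knowledge, this was available only for odd cycles~\cite{Sa,WWX} and, through the case $k=2$ of Theorem~\ref{known}, for graphs of odd girth five.

Theorem~\ref{main} also has the following consequences. Part (i) is the theorem from~\cite{ABGKM} quoted above, for which we obtain a short proof. Part (ii) contains the first statement of Theorem~\ref{known} and extends it to a single forbidden cycle.

\begin{cor}\label{special}
\begin{itemize}
\item[(i)] A non-bipartite graph $H$ satisfies $\delta_\chi(H)=0$ if and only if it is near-acyclic.
\item[(ii)] For every $k\ge2$ and $\alpha>0$ there is $M$ such that every $n$-vertex $C_{2k+1}$-free graph $G$ with $\delta(G)\ge\alpha n$ is, after the deletion of the edges of an $M$-degenerate subgraph, homomorphic to a graph on at most $M$ vertices with odd girth at least $2k-1$. No deletion is needed if $G$ is $\cC_{2k+1}$-free.
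\end{itemize}
\end{cor}

\subsection{Organization and Notation}

Section 2 contains two random constructions. In Section 3 we show how a derivative of $H$ in a suitable quotient of $G$ yields a copy of $H$ in $G$. In Section 4 we construct the graphs for Theorem~\ref{main}(ii). The results stated above are deduced in Section 5, and Section 6 discusses what remains open.

\vspace{2mm}

We write $[m]=\{1,\ldots,m\}$. A graph is {\it $M$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $M$. In such a graph any $s$ vertices span at most $Ms$ edges. Conversely, a graph in which any $s$ vertices span at most $Ms$ edges is $2M$-degenerate. We use Chernoff's inequality in the form $\Pr(X\le\mu/2)\le e^{-\mu/8}$, where $X$ is binomial with mean $\mu$.

\section{Two probabilistic lemmas}

The first lemma is a version of a theorem of Ne\v{s}et\v{r}il and Zhu~\cite{NZ} which tolerates the deletion of a degenerate subgraph. The usual random construction gives it.

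\begin{lem}\label{lift}
For every graph $G_0$ and all positive integers $h,M$, there is a graph $G_1$ with no cycle of length at most $h$ such that $G_1\to G_0$ and the following holds. If $D$ is an $M$-degenerate subgraph of $G_1$ and $J$ is a template on at most $M$ vertices with $G_1-E(D)\to J$, then $G_0\to J$.
\end{lem}

\begin{proof}
Let $v=|V(G_0)|$, and let $s$ be a large multiple of $M$. Replace every vertex $x$ of $G_0$ by a set $V_x$ of size $s$. For every edge $xy$ of $G_0$, join each pair in $V_x\times V_y$ independently with probability $16M^3/s$.

The expected number of cycles of length at most $h$ is at most $\sum_{\ell\le h}(16M^3v)^\ell$, which does not depend on $s$. Let $xy\in E(G_0)$, and let $A\subseteq V_x$ and $B\subseteq V_y$ have size $s/M$. The number of edges between $A$ and $B$ has mean $16Ms$, so it is at most $8Ms$ with probability at most $e^{-2s}$. There are at most $v^24^s$ such pairs $(A,B)$. Hence, for large $s$, some outcome has at most $s$ cycles of length at most $h$, and more than $8Ms$ edges in each such pair. Delete an edge from each of these cycles to obtain $G_1$.

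Let $\varphi$ be a homomorphism from $G_1-E(D)$ to $J$. For every $x\in V(G_0)$, choose a set $A_x\subseteq V_x$ of size $s/M$ on which $\varphi$ takes a constant value $\varphi_0(x)$. If $xy\in E(G_0)$, then $G_1$ has at least $7Ms$ edges between $A_x$ and $A_y$, and at most $2s$ of them belong to $D$. Thus $\varphi_0$ is a homomorphism from $G_0$ to $J$.
\end{proof}

The second lemma forces a prescribed subgraph into every homomorphic image without lowering the odd girth. It is a quantitative form of the selective property studied by Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{lem}\label{rainbow}
Let $H$ be a non-bipartite graph with $h$ vertices and odd girth $g$. There is a graph $T$ on $h^{10g}$ vertices with odd girth at least $g$ such that every graph $J$ with $T\to J$ contains a copy of $H$.
\end{lem}

\begin{proof}
Put $m=h^{10g}$ and $r=\lceil16h^2m\ln m\rceil$. Let $\theta_1,\ldots,\theta_r\colon V(H)\to[m]$ be independent uniformly random maps.

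Given $\varphi\colon[m]\to[m]$, call $\theta_i$ {\it decisive} for $\varphi$ if $\varphi\circ\theta_i$ is injective or identifies the ends of an edge of $H$. Let $\kappa$ be the probability that two independent uniform elements of $[m]$ have the same image under $\varphi$. Then $\theta_i$ is decisive with probability at least
\[
\max\Bigl\{\kappa,\,1-\binom h2\kappa\Bigr\}\ge h^{-2}.
\]
By Chernoff's inequality, with probability at least $1-m^m m^{-2m}>\frac12$, every $\varphi$ has more than $8m\ln m$ decisive maps.

A {\it circuit} of length $\ell\ge1$ consists of distinct indices $i_1,\ldots,i_\ell$ and vertices $a_j\ne b_j$ of $H$, for $j\in[\ell]$, such that $\theta_{i_j}(b_j)=\theta_{i_{j+1}}(a_{j+1})$ for all $j$ modulo $\ell$. In particular, every non-injective $\theta_i$ gives a circuit of length one. Since $3\le g\le h$, we have
\[
rh^2/m\le17h^4\ln m\le170h^5\ln h\le h^{10}.
\]
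So the expected number of circuits of length less than $g$ is at most $\sum_{\ell=1}^{g-1}(rh^2/m)^\ell\le m$. With probability at least $\frac12$ there are at most $2m$ of them.

Fix an outcome with both properties, and discard one map from each circuit of length less than $g$. The remaining maps are injective. Let $T$ be the union of the corresponding copies of $H$, on the vertex set $[m]$.

Suppose that $T$ has an odd cycle of length less than $g$, and assign each of its edges to a copy containing it. At least two copies are used, since $H$ has odd girth $g$. The vertices at which the assigned copy changes give a closed trail in the incidence graph between vertices and copies. This trail contains a cycle, which gives a circuit of length less than $g$, a contradiction.

Finally, let $\varphi$ be a homomorphism from $T$ to a graph $J$, and regard its image as a subset of $[m]$. Since $8m\ln m>2m$, some remaining $\theta_i$ is decisive for $\varphi$. As $J$ has no loops, $\varphi\circ\theta_i$ is injective, and so $J$ contains a copy of $H$.
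\end{proof}

\section{Forests with many common neighbors}

A {\it pattern} is a pair $P=(F,(S_w)_{w\in W})$, where $F$ is a forest, $W$ is a finite set, and $S_w\subseteq V(F)$ for every $w\in W$. It is {\it reduced} if every $S_w$ has at most one vertex in each component of $F$. For a template $T$, we write $P\to T$ if some homomorphism from $F$ to $T$ is constant on every $S_w$.

A folding $\pi\colon H-W\to F$ defines a pattern by $S_w:=\pi(N_H(w))$. By (F1) and (F2) this pattern $P$ is reduced. The corresponding derivative $K$ satisfies $K\to T$ if and only if $P\to T$.

Let $G$ be an $n$-vertex graph. For a map $\psi\colon V(F)\to V(G)$, put
\[
I_w(\psi):=\bigcap_{v\in S_w}N_G(\psi(v))\qquad\text{and}\qquad I(\psi):=\prod_{w\in W}I_w(\psi)\subseteq V(G)^W,
\]
where $I_w(\psi)=V(G)$ if $S_w=\emptyset$. We say that $\psi$ is {\it $\eps$-rich} if $|I(\psi)|\ge\eps n^{|W|}$. This implies that $|I_w(\psi)|\ge\eps n$ for every $w$. Below, $\psi$ will be a homomorphism to a spanning subgraph of $G$, but the sets $I_w(\psi)$ are always taken in $G$.

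The first lemma provides a bounded quotient from which reduced patterns can be lifted.

\begin{lem}\label{quotient}
For every $\alpha\in(0,1]$ and every positive integer $h$ there is an integer $M$ such that the following holds. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\alpha n$, and let $G'$ be a spanning subgraph of $G$. Then $G'$ is homomorphic to a template $T$ on at most $M$ vertices with the following property. If $P=(F,(S_w)_{w\in W})$ is a reduced pattern with $|V(F)|,|W|\le h$ and $P\to T$, then there is a homomorphism $\psi\colon F\to G'$ with $|I_w(\psi)|\ge\alpha^hn/2$ for every $w\in W$.
\end{lem}

The second lemma undoes a folding at the cost of a degenerate subgraph.

\begin{lem}\label{unfold}
Let $\pi\colon H-W\to F$ be a folding with pattern $P$, and suppose that $H-W$ has no isolated vertex. For every $\eps\in(0,1]$ there is an integer $M$ such that every $H$-free graph $G$ on at least $M$ vertices has an $M$-degenerate subgraph $D$ for which no homomorphism from $F$ to $G-E(D)$ is $\eps$-rich.
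\end{lem}

The case of Lemma~\ref{quotient} in which $P$ is mapped to a loop corresponds to the paired VC-dimension and Zykov graph arguments of~\cite{LT,ABGKM}. Our proof is different. It chooses the components of $F$ at successive levels of an energy increment, so that their neighborhoods are almost conditionally independent. This is in the spirit of the independence theorem of Hrushovski~\cite{Hr}. The final refinement of the partition by neighboring classes is a standard device, used for example in~\cite{EbS}.

\begin{proof}[Proof of Lemma~\ref{quotient}]
Put $\eta=\alpha^h/(4h)$ and $L=h\lceil h/\eta^2\rceil$. Expectations and norms refer to the uniform probability measure on $V:=V(G)$. For a partition $\cB$ of $V$, let $\EE[f\mid\cB]$ be the function obtained by averaging $f$ over each class of $\cB$.

We construct successively finer partitions $\cB_0,\ldots,\cB_L$ of $V$, starting with $\cB_0=\{V\}$. Once $\cB_j$ is given, write
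\[
f_x^j:=\EE\bigl[1_{N_G(x)}\mid\cB_j\bigr]\qquad(x\in V).
\]
Let $j<L$. By rounding the values of these functions, we obtain a partition $\cQ_j$ of $V$ into at most $(1+1/\eta)^{|\cB_j|}$ classes such that
\begin{equation}\label{round}
\|f_x^j-f_y^j\|_\infty\le\eta\quad\text{whenever $x$ and $y$ lie in the same class of $\cQ_j$.}
\end{equation}
Consider all pairs $(\tau,\lambda)$, where $\tau$ is a tree with $V(\tau)\subseteq[h]$ and $\lambda\colon V(\tau)\to\cQ_j$. If there is a homomorphism from $\tau$ to $G'$ which sends every $v$ into $\lambda(v)$, fix one and call it the {\it representative} of $(\tau,\lambda)$ at level $j$. Let $\cB_{j+1}$ be the refinement of $\cB_j$ by the sets $N_G(x)$, where $x$ ranges over the images of all representatives at level $j$.

Next, let $\cR_0$ be the common refinement of $\cQ_0,\ldots,\cQ_{L-1}$. For $0\le i<h$, put two vertices into the same class of $\cR_{i+1}$ if they lie in the same class of $\cR_i$ and their neighborhoods in $G'$ meet the same classes of $\cR_i$. The vertices of $T$ are the classes of $\cR_h$. Two classes, possibly equal, are adjacent if $G'$ has an edge between them. Then $G'\to T$, and the number of classes in every partition above is bounded in terms of $\alpha$ and $h$.

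Now let $P$ be as in the statement, with $V(F)\subseteq[h]$, and let $\varphi\colon F\to T$ be a homomorphism which is constant on every $S_w$. For $j<L$, let $\lambda_j(v)$ be the class of $\cQ_j$ which contains $\varphi(v)$.

\begin{claim}\label{treeclaim}
For every component $\tau$ of $F$ and every $j<L$, the pair $(\tau,\lambda_j|_{V(\tau)})$ has a representative at level $j$.
\end{claim}

\begin{proof}
Choose a root of $\tau$. We construct a homomorphism $\sigma\colon\tau\to G'$ which sends each vertex $v$ at depth $d$ into the class of $\cR_{h-d}$ containing $\varphi(v)$. Send the root to any vertex of its image under $\varphi$. Let $v'$ be a child of a vertex $v$ at depth $d$. There is an edge $xx'$ of $G'$ with $x\in\varphi(v)$ and $x'\in\varphi(v')$. Since $\sigma(v)$ and $x$ lie in the same class of $\cR_{h-d}$, the vertex $\sigma(v)$ has a $G'$-neighbor in the class of $\cR_{h-d-1}$ containing $x'$. Let $\sigma(v')$ be such a neighbor. Every $\cR_i$ refines $\cQ_j$, so $\sigma(v)\in\lambda_j(v)$ for all $v$, as required.
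\end{proof}

Indices $w$ with $S_w=\emptyset$ impose no condition, and we discard them. For every remaining $w$, pick a vertex $x_w$ in the class to which $\varphi$ maps $S_w$. The quantity $\sum_w\|f_{x_w}^j\|_2^2$ is nondecreasing in $j$ and lies between $0$ and $h$. By the choice of $L$, there is $j\le L-h$ such that it grows by at most $\eta^2$ between the levels $j$ and $j+h$. For $i\ge j$ we have $\|f_x^i-f_x^j\|_2^2=\|f_x^i\|_2^2-\|f_x^j\|_2^2$. Therefore
\begin{equation}\label{stable}
\|f_{x_w}^i-f_{x_w}^j\|_1\le\eta\qquad\text{for all $w$ and all $j\le i\le j+h$.}
\end{equation}
Let $\tau_0,\ldots,\tau_{m-1}$ be the components of $F$, so that $m\le h$. Using Claim~\ref{treeclaim}, define $\psi$ on $\tau_i$ to be the representative of $(\tau_i,\lambda_{j+i}|_{V(\tau_i)})$ at level $j+i$. Then $\psi$ is a homomorphism from $F$ to $G'$.

\begin{claim}
For every $w$ we have $|I_w(\psi)|\ge\alpha^hn/2$.
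\end{claim}

\begin{proof}
Since $P$ is reduced, we can write $S_w=\{v_1,\ldots,v_s\}$, where the component of $v_r$ is mapped at level $j_r$ and $j\le j_1<\cdots<j_s<j+h$. Put $A_r=N_G(\psi(v_r))$ and $f=f_{x_w}^j$. The vertices $\psi(v_r)$ and $x_w$ lie in the same class of $\cQ_{j_r}$. Hence \eqref{round} and \eqref{stable} give
\[
\bigl\|\EE[1_{A_r}\mid\cB_{j_r}]-f\bigr\|_1\le2\eta.
\]
For $0\le r\le s$, let $a_r=\EE[1_{A_1}\cdots1_{A_r}f^{s-r}]$. Each $A_i$ is a union of classes of $\cB_{j_i+1}$. So for $r\ge1$ the function $g_r=1_{A_1}\cdots1_{A_{r-1}}f^{s-r}$ is constant on the classes of $\cB_{j_r}$, and it takes values in $[0,1]$. It follows that
\[
|a_r-a_{r-1}|=\bigl|\EE[g_r(1_{A_r}-f)]\bigr|
=\Bigl|\EE\bigl[g_r\bigl(\EE[1_{A_r}\mid\cB_{j_r}]-f\bigr)\bigr]\Bigr|\le2\eta.
\]
Since $\EE f=d_G(x_w)/n\ge\alpha$, convexity gives $a_0\ge\alpha^s\ge\alpha^h$. Thus $|I_w(\psi)|/n=a_s\ge\alpha^h-2h\eta=\alpha^h/2$.
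\end{proof}

So $\psi$ has the required property, and Lemma~\ref{quotient} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unfold}]
Order the vertices of $H-W$ as $u_1,\ldots,u_m$ so that each has at most one earlier neighbor, and let $U_j=H[\{u_1,\ldots,u_j\}]$. For $0\le j\le m$ we define a forest $F_j$ and homomorphisms $\rho_j\colon F_j\to F$ and $\iota_j\colon U_j\to F_j$ such that
\begin{itemize}
\item[(a)] $\rho_j$ is surjective, and for every $a\in V(F_j)$ it maps $N_{F_j}(a)$ onto $N_F(\rho_j(a))$;
\item[(b)] $\rho_j\circ\iota_j$ agrees with $\pi$ on $U_j$.
\end{itemize}
Let $F_0=F$, let $\rho_0$ be the identity, and let $\iota_0$ be the empty map.

Suppose that $j<m$. If $u_{j+1}$ has an earlier neighbor $u$, put $a_j=\iota_j(u)$. Otherwise let $a_j$ be any vertex of $F_j$ such that $\rho_j(a_j)$ is adjacent to $\pi(u_{j+1})$. Such a vertex exists because $H-W$ has no isolated vertex. In both cases, (a) gives a neighbor $b_j$ of $a_j$ with $\rho_j(b_j)=\pi(u_{j+1})$.

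Form $F_{j+1}$ from two disjoint copies of $F_j$ by identifying the two copies of $a_j$. Let $\rho_{j+1}$ agree with $\rho_j$ on each copy. Let $\iota_{j+1}$ map $U_j$ into the first copy by $\iota_j$, and let it map $u_{j+1}$ to the second copy of $b_j$. Then (a) and (b) hold for $j+1$.

We regard $F_j$ as a pattern with the sets $\rho_j^{-1}(S_w)$, $w\in W$. Put $\eps_0=\eps$ and $\eps_{j+1}=\eps_j^2/2$. A homomorphism $\psi$ from $F_j$ to $G$ is {\it good} if it is $\eps_j$-rich and $\psi\circ\iota_j$ is injective. Let $n=|V(G)|$.

\begin{claim}\label{top}
If $n\ge|V(H)|/\eps_m$, then there is no good homomorphism from $F_m$ to $G$.
\end{claim}

\begin{proof}
Suppose that $\psi$ is one. Then $\psi\circ\iota_m$ embeds $H-W$ into $G$. By (b), every vertex of $I_w(\psi)$ is adjacent to the images of all neighbors of $w$. Since $|I_w(\psi)|\ge\eps_mn\ge|V(H)|$, we can choose distinct unused vertices in these sets for all $w\in W$. This gives a copy of $H$ in $G$, a contradiction.
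\end{proof}

\begin{claim}\label{down}
Let $j<m$ and $q_j=\lceil2m/\eps_j^2\rceil$. Let $G'$ be a spanning subgraph of $G$ which admits no good homomorphism from $F_{j+1}$. Then for every vertex $x$, the set
\[
Y_x:=\{\psi(b_j): \psi\colon F_j\to G'\text{ is good and }\psi(a_j)=x\}
\]
has fewer than $q_j$ elements.
\end{claim}

\begin{proof}
Write $q=q_j$. Suppose that $\psi_1,\ldots,\psi_q\colon F_j\to G'$ are good, map $a_j$ to $x$, and map $b_j$ to distinct vertices. Let $\mu$ be the uniform probability measure on $V(G)^W$. By the Cauchy--Schwarz inequality,
\[
\sum_{i,i'\in[q]}\mu\bigl(I(\psi_i)\cap I(\psi_{i'})\bigr)\ge q^2\eps_j^2.
\]
Call $(i,i')$ {\it blocked} if $\psi_{i'}(b_j)$ lies in the image of $\psi_i\circ\iota_j$. The number of blocked pairs is at most $jq<q^2\eps_j^2/2$. So some pair $(i,i')$ is not blocked and satisfies $\mu(I(\psi_i)\cap I(\psi_{i'}))\ge\eps_j^2/2$.

Use $\psi_i$ on the first copy of $F_j$ in $F_{j+1}$ and $\psi_{i'}$ on the second. This defines a homomorphism $\psi\colon F_{j+1}\to G'$ with $I(\psi)=I(\psi_i)\cap I(\psi_{i'})$, and $\psi\circ\iota_{j+1}$ is injective. Thus $\psi$ is good, a contradiction.
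\end{proof}

In the setting of Claim~\ref{down}, delete from $G'$ all edges $xy$ with $y\in Y_x$. The remaining graph admits no good homomorphism from $F_j$, since the image of the edge $a_jb_j$ would have been deleted. Any $s$ vertices span at most $q_js$ of the deleted edges.

Starting from $G$ and Claim~\ref{top}, apply this step for $j=m-1,\ldots,0$, and let $D$ consist of all deleted edges. Then $D$ is $2(q_0+\cdots+q_{m-1})$-degenerate, and $G-E(D)$ admits no good homomorphism from $F_0$. For $F_0=F$, being good is the same as being $\eps$-rich, so the lemma follows.
\end{proof}

\section{Shift graphs over free groups}

The following lemma is the converse of the results in Section 3.

\begin{lem}\label{construction}
For every template $T$ and every positive integer $h$ there is $\alpha>0$ such that, for every $M$, some graph $G$ with $\delta(G)\ge\alpha|V(G)|$ has the following properties:
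\begin{itemize}
\item[(i)] every non-bipartite subgraph of $G$ on at most $h$ vertices has a derivative which is homomorphic to $T$;
\item[(ii)] if $D$ is an $M$-degenerate subgraph of $G$ and $J$ is a template on at most $M$ vertices with $G-E(D)\to J$, then $T\to J$.
\end{itemize}
\end{lem}

As in the construction of Hajnal (see~\cite{ES}) and those in~\cite{BSTW,WWX}, we attach a small sparse graph to large complete bipartite graphs. The Borsuk graphs used in~\cite{BSTW} control the parity of a short path between two neighbors of an attached vertex. For (i) we need more: the image of such a path in $T$ must cancel completely by backtracking. We achieve this with a version of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH} in which the integers are replaced by a free group.

We use the classical fact that every free group has a linear order such that $g<g'$ implies $ag<ag'$ for all group elements $a,g,g'$; see~\cite[Chapter 3]{CR}.

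\begin{proof}[Proof of Lemma~\ref{construction}]
Orient every edge of $T$, including the loops. Let $\Gamma$ be the free group generated by $E(T)$, with an order as above. Let $B$ be the set of elements of $\Gamma$ of word length at most $h$, and put
\[
b=|B|\qquad\text{and}\qquad\alpha=\frac{2^{-b}}{3|V(T)|}.
\]
Given $M$, use Ramsey's theorem to choose $R$ such that every coloring of the $b$-subsets of $[R]$ with $M^{|V(T)|}$ colors has a homogeneous set of size $2b$. Let $X$ be the set of strictly increasing maps from $B$ to $[R]$.

Define a graph $G_0$ on $V(T)\times X$ as follows. For every edge $e$ of $T$, oriented from $t$ to $t'$, join $(t,x)$ to $(t',y)$ if
\[
y(g)=x(eg)\qquad\text{whenever } g,eg\in B.
\]
Give the step from $(t,x)$ to $(t',y)$ the {\it label} $e$, and give the opposite step the label $e^{-1}$. Then any step from $(t,x)$ to $(t',y)$ with label $s$ satisfies $y(g)=x(sg)$ whenever $g,sg\in B$. In particular $y(1)=x(s)$. Since $x$ is injective, the label of a step is unique and $G_0$ has no loops.

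Consider a walk $(t_0,x_0),\ldots,(t_r,x_r)$ in $G_0$ with $r\le h$ and labels $s_1,\ldots,s_r$. All products $s_i\cdots s_r$ lie in $B$, so
\begin{equation}\label{shift}
x_r(1)=x_{r-1}(s_r)=\cdots=x_0(s_1\cdots s_r).
\end{equation}

\begin{claim}\label{ramsey}
If $J$ is a template on at most $M$ vertices and $G_0\to J$, then $T\to J$.
\end{claim}

\begin{proof}
Let $\varphi\colon G_0\to J$ be a homomorphism. Every $b$-subset of $[R]$ is the image of a unique $x\in X$. Color it with the vector $(\varphi(t,x))_{t\in V(T)}$, and let $Y$ be a homogeneous set of size $2b$. For $t\in V(T)$, let $\varphi_0(t)$ be the common value of $\varphi(t,x)$ over all $x\in X$ with image in $Y$.

Let $e$ be an edge of $T$ oriented from $t$ to $t'$. Choose a strictly increasing map $z\colon B\cup eB\to Y$, and put $x(g)=z(g)$ and $y(g)=z(eg)$ for $g\in B$. Left multiplication by $e$ preserves the order, so both $x$ and $y$ lie in $X$. The vertices $(t,x)$ and $(t',y)$ are adjacent in $G_0$. Hence $\varphi_0(t)$ and $\varphi_0(t')$ are adjacent in $J$.
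\end{proof}

Apply Lemma~\ref{lift} to $G_0$, $h$ and $M$ to obtain a graph $G_1$ and a homomorphism $p\colon G_1\to G_0$. Let $q=|V(G_1)|$. We obtain $G$ from $G_1$ by adding, for every $t\in V(T)$, two new sets $W_t$ and $Z_t$ of size $q2^R$. Assign a set $A_w\subseteq[R]$ to every $w\in W_t$, so that each subset of $[R]$ is used exactly $q$ times in $W_t$. The new edges are the following:
\begin{itemize}
\item every vertex of $Z_t$ is joined to every vertex of $W_t$;
\item a vertex $u$ of $G_1$ with $p(u)=(t,x)$ is joined to every $w\in W_t$ with $A_w\cap x(B)=\{x(1)\}$.
\end{itemize}
Then $\delta(G)\ge q2^{R-b}$ and $|V(G)|\le3|V(T)|q2^R$, so $\delta(G)\ge\alpha|V(G)|$. Property (ii) follows from Lemma~\ref{lift} and Claim~\ref{ramsey}.

For (i), let $H$ be a non-bipartite subgraph of $G$ on at most $h$ vertices, and put $W=V(H)\cap\bigcup_tW_t$. The set $W$ is independent. The vertices of the sets $Z_t$ are isolated in $H-W$, and $G_1$ has no cycle of length at most $h$. So $H-W$ is a forest. Define $c(u)=t$ if $u\in Z_t$ or if $p(u)$ has first coordinate $t$. Then $c$ is a homomorphism from $H-W$ to $T$ which is constant on $N_H(w)$ for every $w\in W$.

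Steps in $H-W$ inherit their labels through $p$. Choose a root in every component of $H-W$, and let $\gamma(u)\in\Gamma$ be the product of the labels along the path from the root to $u$. The Cayley graph of $\Gamma$ is a tree, and $\gamma$ maps every component homomorphically onto a subtree of it. Let $F$ be the disjoint union of these subtrees, one for each component, and let $\pi\colon H-W\to F$ be the resulting homomorphism.

\begin{claim}\label{foldclaim}
The map $\pi$ is a folding, and $\pi(u)=\pi(u')$ implies $c(u)=c(u')$.
\end{claim}

\begin{proof}
Condition (F1) holds by construction. Let $u$ and $u'$ be distinct vertices in the same component of $H-W$. Write $p(u)=(t,x)$ and $p(u')=(t',y)$, and let $s_1,\ldots,s_r$ be the labels along the path from $u$ to $u'$. Then $r\le h$ and
\[
g:=s_1\cdots s_r=\gamma(u)^{-1}\gamma(u')\in B.
\]
Suppose that $u$ and $u'$ have a common neighbor $w\in W$. By \eqref{shift}, $x(g)=y(1)\in A_w$. Since $A_w\cap x(B)=\{x(1)\}$, we get $g=1$. So $\pi(u)=\pi(u')$, and (F2) holds.

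For the second statement, suppose that $g=1$. The word $s_1\cdots s_r$ describes a walk from $t$ to $t'$ in $T$. It reduces to the empty word by successive deletions of two consecutive letters which are inverse to each other. Each deletion removes a step and its immediate reversal from the walk, and so preserves the ends of the walk. Hence $t=t'$.
\end{proof}

By Claim~\ref{foldclaim}, $c$ induces a homomorphism from $F$ to $T$ which is constant on $\pi(N_H(w))$ for every $w\in W$. So the derivative of $H$ defined by $\pi$ is homomorphic to $T$, and (i) holds.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{zero} and~\ref{positive}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=2\max\{|V(H)|:H\in\cF\}$. For (ii), take $\alpha$ and $G$ from Lemma~\ref{construction}. If $G$ contained some $H\in\cF$, then a derivative of $H$ would be homomorphic to $T$. So $G$ is $\cF$-free, and (ii) follows.

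For (i), we may assume that $\alpha\le1$. We treat the two statements separately.

\vspace{2mm}
{\bf\noindent Case 1.} The family $\cF$ is closed.

Let $T$ be given by Lemma~\ref{quotient} with $G'=G$. Suppose that the derivative defined by a folding $\pi\colon H-W\to F$, with $H\in\cF$, is homomorphic to $T$. Then there is a homomorphism $\psi\colon F\to G$ such that every $I_w(\psi)$ is nonempty. Extend $\psi\circ\pi$ by sending each $w\in W$ into $I_w(\psi)$. This gives $H\to G$, which is impossible because $G$ is $\cF$-free and $\cF$ is closed. Hence $T$ is $\partial\cF$-hom-free.

\vspace{2mm}
{\bf\noindent Case 2.} The family $\cF$ is arbitrary.

Since the members of $\cF$ are not bipartite, every derivative has an edge or a loop. So if $n\le M$, we may take $D=G$ and a single vertex without a loop as the target. We may therefore assume that $n$ is large in terms of $\alpha$ and $\cF$.

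Let $\pi\colon H-W\to F$ be a folding with $H\in\cF$, and let $P$ be its pattern. Attach a new leaf to every isolated vertex of $H-W$, and do the same to its image in $F$. This gives a graph $H^+\supseteq H$ on at most $h$ vertices and a folding $\pi^+\colon H^+-W\to F^+$ with pattern $P^+$. The graph $G$ is $H^+$-free, and $H^+-W$ has no isolated vertex.

Apply Lemma~\ref{unfold} with $\eps=(\alpha^h/2)^h$ to each of the finitely many foldings $\pi^+$. Let $D$ be the union of the resulting subgraphs. Its degeneracy is bounded in terms of $\alpha$ and $\cF$. Let $T$ be given by Lemma~\ref{quotient} with $G'=G-E(D)$.

Suppose that $P\to T$ for one of the patterns $P$ above. Then $T$ has a vertex $t_0$ with a neighbor, possibly $t_0$ itself. The vertices of $F$ whose images have no neighbor in $T$ are isolated in $F$. If we send all of them to $t_0$ instead, the map remains a homomorphism and remains constant on every $S_w$. It now extends to the new leaves, so $P^+\to T$. By Lemma~\ref{quotient}, there is an $\eps$-rich homomorphism from $F^+$ to $G-E(D)$. This contradicts the choice of $D$. Hence $T$ is $\partial\cF$-hom-free, and (i) follows.
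\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Suppose that every $\partial\cF$-hom-free template is homomorphic to an $\cF'$-free graph, and let $\alpha>0$. By Theorem~\ref{main}(i), every $n$-vertex $\cF$-free graph with minimum degree at least $\alpha n$ is homomorphic to one of finitely many such templates. It is therefore homomorphic to an $\cF'$-free graph of bounded order. So $\dhom(\cF;\cF')=0$.

Conversely, suppose that $\dhom(\cF;\cF')=0$, and let $T$ be $\partial\cF$-hom-free. Take $\alpha$ from Theorem~\ref{main}(ii), and take $M$ from the definition of the threshold for this $\alpha$. The graph $G$ given by Theorem~\ref{main}(ii) is homomorphic to an $\cF'$-free graph $J$ on at most $M$ vertices. Hence $T\to J$.

Now let $\cF'$ be nonempty and closed. No member of $\cF'$ is homomorphic to an $\cF'$-free graph. So if some member of $\cF'$ is $\partial\cF$-hom-free, then the threshold is positive. If no member is, then $\partial\cF\ne\emptyset$, and every $\partial\cF$-hom-free template is loopless and $\cF'$-free. In this case the threshold is zero.
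\end{proof}

In the next proof, the passage from $T$ to a dense graph is the reduction of Wang, Wang and Xu~\cite{WWX}. Lemma~\ref{rainbow} makes it applicable to every non-bipartite graph.

\begin{proof}[Proof of Theorem~\ref{positive}]
If $\cF$ has a bipartite member, then by the K\H{o}v\'ari--S\'os--Tur\'an theorem an $n$-vertex $\cF$-free graph has $o(n^2)$ edges. So those with minimum degree at least $\alpha n$ have bounded order and can serve as their own targets. Thus $\dhom(\cF)=0$.

Otherwise, let $H$, $h$ and $g$ be as in the statement, and let $T$ be given by Lemma~\ref{rainbow}. Given $M$, apply Lemma~\ref{lift} to $T$, $g$ and $M$ to obtain $G_1$ and a homomorphism $p\colon G_1\to T$. Let $q=|V(G_1)|$. For every $t\in V(T)$, add new sets $W_t$ and $Z_t$ of size $q$, and join $W_t$ completely to $p^{-1}(t)\cup Z_t$. The resulting graph $G$ has at most $3qh^{10g}$ vertices and minimum degree at least $q$.

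Extend $p$ by mapping $Z_t$ to $t$. Suppose that $G$ has an odd cycle of length $\ell\le g$. It cannot lie in $G_1$, so it contains $j\ge1$ vertices of $\bigcup_tW_t$. The two neighbors of such a vertex on the cycle have the same image under $p$. Hence $T$ has a closed walk of odd length $\ell-2j<g$, a contradiction. Every member of $\cF$ has odd girth at most $g$, so $G$ is $\cF$-free.

If $G\to J$ for a graph $J$ on at most $M$ vertices, then $T\to J$ by Lemma~\ref{lift}, and $J$ contains $H$ by Lemma~\ref{rainbow}. As $M$ was arbitrary, $\dhom(\cF)\ge\frac13h^{-10g}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{special}]
(i) Let $W$ be an independent set such that $H-W$ is a forest. Every odd cycle has at least two vertices in $W$ if and only if no vertex of $W$ has two neighbors joined by an odd path in $H-W$. This condition is necessary for (F2), because forests are bipartite. It is also sufficient for the existence of a folding, because we can map each component onto its own edge or vertex. So $H$ has a derivative if and only if it is near-acyclic.

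If $H$ has a derivative, then the template in Theorem~\ref{main}(i) has no loop, and $\chi(G)\le M(M+1)$. If it has none, apply Theorem~\ref{main}(ii) with $T$ a single loop. The resulting graph $G$ is not homomorphic to $K_M$.

(ii) Let $\ell\ge3$ be odd. As in (i), a folding of $(C_\ell,W)$ exists only if $|W|\ge2$. The corresponding derivative has a closed walk of odd length $\ell-2|W|\le\ell-4$. For $\ell\ge5$, taking $|W|=2$ and $\pi$ the identity gives the derivative $C_{\ell-4}$, where $C_1$ denotes a loop. So for both $\cF=\{C_{2k+1}\}$ and $\cF=\cC_{2k+1}$, the $\partial\cF$-hom-free templates are exactly the graphs with odd girth at least $2k-1$. Now apply Theorem~\ref{main}(i).
\end{proof}

\section{Concluding Remarks}

The subgraph $D$ in Theorem~\ref{main}(i) is needed in general. Take three disjoint copies of $K_{s,s}$, and add a triangle with one vertex in each copy. This graph is $C_7$-free and has minimum degree $n/6$. However, the triangle is a derivative of $C_7$, so the graph has no homomorphism to a $\partial\{C_7\}$-hom-free template. For a finite family $\cF$ which is not closed, Theorem~\ref{main}(ii) shows that the condition in Theorem~\ref{zero} is still necessary for $\dhom(\cF;\cF')=0$. We do not have a characterization in this generality.

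Our results decide whether a threshold vanishes, but they do not give its value when it is positive. In particular, they do not determine $\dhom(C_5)$. The bound on $M$ given by the proof of Lemma~\ref{quotient} is of tower type, and we do not know whether Theorem~\ref{main}(i) holds with $M$ exponential in a power of $1/\alpha$.

\end{document}
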